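\documentclass[onecolumn,draftcls]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\zv}{\boldsymbol{z}}
\newcommand{\Xv}{\boldsymbol{X}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Funder}{\underline{F}}
\newcommand{\cg}{\mathrm{c}}
\newcommand{\defeq}{\triangleq}

\begin{document}

\title{A Short Proof of the Achievable Rate Region for\\ Mismatched Multi-letter Successive Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the rate region obtained by Scarlett, Martinez and Guill\'en i F\`abregas for the multiple-access channel (MAC) under mismatched multi-letter successive decoding. Each incorrect sum of metrics is bounded by one inequality, whose weights do not depend on the metric, and Markov's inequality is then applied twice. This replaces the type class enumeration and case analysis of the original proof. The argument allows metrics with zeros, and it also covers the cognitive MAC. Two examples show that the published statements need a qualification in degenerate cases.
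\end{abstract}

\section{Introduction}

In mismatched decoding, the codebooks may be designed freely, but the receiver must use a prescribed metric. We consider a two-user memoryless MAC $W(y|x_1,x_2)$ on finite alphabets $\Xc_1$, $\Xc_2$ and $\Yc$, and a metric $q(x_1,x_2,y)\ge0$, extended to sequences by $q^n(\xv_1,\xv_2,\yv)\defeq\prod_{k=1}^n q(x_{1,k},x_{2,k},y_k)$. Scarlett, Martinez and Guill\'en i F\`abregas \cite{SMG} studied the successive decoder
\begin{align}
\hat m_1&=\arg\max_i S_i,\qquad S_i\defeq\sum_j q^n(\xv_1^{(i)},\xv_2^{(j)},\yv),\label{eq:dec1}\\
\hat m_2&=\arg\max_j q^n(\xv_1^{(\hat m_1)},\xv_2^{(j)},\yv),\label{eq:dec2}
\end{align}
in which a tie counts as an error. The message pair $(i,j)$ is uniform on $\{1,\dots,M_1\}\times\{1,\dots,M_2\}$, and there are two models for the encoders:
\begin{enumerate}
\item In the \emph{standard MAC}, the users send $\xv_1^{(i)}$ and $\xv_2^{(j)}$.
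\item In the \emph{cognitive MAC}, user 2 also knows $i$. Its codeword $\xv_2^{(i,j)}$ takes the place of $\xv_2^{(j)}$ in \eqref{eq:dec1}--\eqref{eq:dec2}.
\end{enumerate}
A pair $(R_1,R_2)$ of non-negative rates is \emph{achievable} if, for each $\delta>0$, some sequence of codes with $M_\nu\ge e^{n(R_\nu-\delta)}$ ($\nu=1,2$) has vanishing error probability. The set of achievable pairs is therefore closed.

The difficulty lies in \eqref{eq:dec1}. There are exponentially many competing sums, each has exponentially many terms, and in the standard MAC they all involve the same codebook of user 2.

\subsection{Previous Work and Contributions}

For decoders that maximize the metric, the basic single-user rate is due to Hui \cite{Hui} and to Csisz\'ar and K\"orner \cite{CKgraph}. Lapidoth \cite{Lapidoth} treated the standard MAC, and Somekh-Baruch \cite{Somekh} treated the cognitive MAC.

The regions for \eqref{eq:dec1}--\eqref{eq:dec2} were derived in \cite{SMG} by type class enumeration, a method surveyed in \cite{Toolbox}. That proof expands each sum according to joint types and applies a concentration lemma, with two regimes, to the number of terms of each type. It then estimates a pairwise error probability in each regime, with a further split in the second, and merges the resulting rate conditions. The closely related analyses of Merhav \cite{MerhavBin} for bin index decoding and of Huleihel and Merhav \cite{HM} for the matched interference channel also use enumerators.

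Our main contribution is a proof of \cite[Thm.~1]{SMG} in which the incorrect sums are not expanded and no regimes are distinguished. We attach to each codeword pair the number $u=e^{n(I-R_2)}$, where $I$ is an empirical mutual information. The two positive parts that occur in the rate region are then
\begin{equation}
e^{n[I-R_2]^+}=\max\{1,u\},\qquad e^{-n[R_2-I]^+}=\min\{1,u\}.\label{eq:u}
\end{equation}
A bound on $\EE[u]$ controls both: the first through a first moment, and the second, since it is bounded, through an exponential moment. The rate condition then appears directly in its final form.

The ingredients have precedents. The statistic $A_i$ below is the standard-MAC analog of a universal decoding metric of Averbuch and Merhav \cite[Thm.~2]{AM}, who also consider sums of exponentiated empirical mutual informations \cite[Thm.~3]{AM}. Truncating the terms of a codebook sum before applying a Chernoff bound is familiar from soft covering \cite{Cuff}, and similar exponential moments are used for arbitrarily varying channels \cite{CN}. To bound the correct sum from below we retain a single joint type, as in \cite{SMG}, though Chebyshev's inequality is enough here. The treatment of \eqref{eq:dec2} is the usual single-user argument.

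We also treat the cognitive MAC, including the ensemble converse of \cite[Thm.~2]{SMG}. Our statements contain two provisos that are absent from \cite{SMG}. One concerns a degenerate boundary case of achievability, and the other concerns the converse. Examples 1 and 2 show that the statements are false if either proviso is deleted. We do not rederive the error exponents that \cite{SMG} obtains as a by-product.

\subsection{Notation}

Logarithms are natural, $[a]^+\defeq\max\{a,0\}$, and a maximum over an empty set is $-\infty$. The abbreviation w.h.p.\ means ``with probability tending to one''. For a distribution $V$ on $\Xc_1\times\Xc_2\times\Yc$, subscripts indicate marginals, and
\[
f(V)\defeq\EE_V[\log q(X_1,X_2,Y)],\qquad I_1(V)\defeq I_V(X_1;X_2,Y),\qquad I_2(V)\defeq I_V(X_2;X_1,Y).
\]
A triple of joint type $V$ thus has metric $e^{nf(V)}$. The function $f$ takes values in $[-\infty,\infty)$ and is upper semicontinuous. It is linear and continuous on the distributions supported on $\{q>0\}$.

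\section{Main Results}

\subsection{Standard MAC}

We use the ensemble of \cite{SMG}. Given input distributions $Q_1$ and $Q_2$, let $Q_{\nu,n}$ be a type that has the support of $Q_\nu$ and is within $1/n$ of it in each entry. All codewords are independent, and those of user $\nu$ are uniform on the type class of $Q_{\nu,n}$.

Set $P\defeq Q_1\times Q_2\times W$ and
\begin{align*}
\Sc_1(U)&\defeq\{V: V_{X_1}=U_{X_1},\ V_{X_2Y}=U_{X_2Y}\},\\
\Sc_2(U)&\defeq\{V: V_{X_2}=U_{X_2},\ V_{X_1Y}=U_{X_1Y}\}.
\end{align*}
We call $(V,V')$ a \emph{$U$-pair} if $V\in\Sc_1(U)$ and $V'\in\Sc_2(V)$. For real $r$, define
\begin{align}
J(V,V',r)&\defeq I_1(V)+[I_2(V')-r]^+,\\
\Fbar(V,V',r)&\defeq\max\big\{f(V),\ f(V')+[r-I_2(V')]^+\big\},\\
\Funder(r)&\defeq\max\Big\{f(P),\ \max_{V\in\Sc_2(P):\,I_2(V)\le r}f(V)+r-I_2(V)\Big\}.\label{eq:Funder}
\end{align}
The function $\Funder$ is non-decreasing, and equals $f(P)$ for $r<0$.

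\begin{thm}[{cf.~\cite[Thm.~1]{SMG}}]\label{thm:std}
Let $Q_1$ and $Q_2$ be arbitrary, and suppose that
\begin{align}
R_1&\le R_1^*(R_2)\defeq\min_{P\text{-pairs }(V,V'):\ \Fbar(V,V',R_2)\ge\Funder(R_2)}J(V,V',R_2),\label{eq:R1}\\
R_2&\le R_2^*\defeq\min_{V\in\Sc_2(P):\ f(V)\ge f(P)}I_2(V).\label{eq:R2}
\end{align}
If \eqref{eq:R2} holds with equality, suppose also that $\Funder$ is left-continuous at $R_2$. Then the decoder \eqref{eq:dec1}--\eqref{eq:dec2} achieves $(R_1,R_2)$ on the standard MAC.
\end{thm}

The proof is given in Section \ref{sec:proof1}. Conditions \eqref{eq:R1}--\eqref{eq:R2} are those of \cite{SMG}, with $(V,V')$ written for $(\widetilde P,\widetilde P')$. Both minima are over non-empty compact sets. The continuity proviso concerns only the edge $R_2=R_2^*$, and it holds automatically when $q>0$ and $R_2^*>0$ (see Appendix \ref{app:edge}).

\subsubsection*{Example 1}
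The proviso cannot be deleted. Take uniform binary inputs and $Y=(Y_1,Y_2)=(X_1,X_2)$. Let $\log q=1$ if $x_1=y_1$ and $x_2\ne y_2$, and let $\log q=0$ otherwise. Then $f(P)=0$ and $f(Q_2\times P_{X_1Y})=\frac12$, so $R_2^*=0$ and $\Funder(0)=\frac12$. The only $P$-pair with $J(V,V',0)=0$ is $(Q_1\times P_{X_2Y},\,Q_1\times Q_2\times P_Y)$, and it has $\Fbar=\frac14$. Hence $R_1^*(0)>0$.

On the other hand, for every code the transmitted pair has the smallest possible metric. Thus \eqref{eq:dec2} fails if $M_2\ge2$, and \eqref{eq:dec1} fails if $M_2=1<M_1$. No positive $R_1$ is achievable.

\subsection{Cognitive MAC}

Here the ensemble is superposition coding. Given $Q_{X_1X_2}$, choose a joint type $Q_n$ approximating it as above. Each $\Xv_1^{(i)}$ is uniform on the type class of the first marginal of $Q_n$. Given $\Xv_1^{(i)}$, the codewords $\Xv_2^{(i,j)}$ are independent and uniform among the sequences having joint type $Q_n$ with it. Different values of $i$ are generated independently.

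In this setting, let $P\defeq Q_{X_1X_2}\times W$ and $I_\cg(V)\defeq I_V(X_2;Y|X_1)$, and define
\begin{align*}
\Sc_{1\cg}(U)&\defeq\{V:V_{X_1X_2}=U_{X_1X_2},\ V_Y=U_Y\},\\
\Sc_{2\cg}(U)&\defeq\{V:V_{X_1X_2}=U_{X_1X_2},\ V_{X_1Y}=U_{X_1Y}\},\\
J_\cg(V,r)&\defeq I_V(X_1;Y)+[I_\cg(V)-r]^+,\\
\Fbar_\cg(V,r)&\defeq f(V)+[r-I_\cg(V)]^+,\\
R_{1\cg}^*(r)&\defeq\min_{V\in\Sc_{1\cg}(P):\ \Fbar_\cg(V,r)\ge\Funder_\cg(r)}J_\cg(V,r).
\end{align*}
The quantities $\Funder_\cg$ and $R_{2\cg}^*$ are given by \eqref{eq:Funder} and \eqref{eq:R2} with $(\Sc_{2\cg},I_\cg)$ in place of $(\Sc_2,I_2)$.

\begin{thm}[{cf.~\cite[Thm.~2]{SMG}}]\label{thm:cog}
Let $Q_{X_1X_2}$ be arbitrary, and suppose that $R_1\le R_{1\cg}^*(R_2)$ and $R_2\le R_{2\cg}^*$. If $R_2=R_{2\cg}^*$, suppose also that $\Funder_\cg$ is left-continuous at $R_2$. Then the decoder \eqref{eq:dec1}--\eqref{eq:dec2} achieves $(R_1,R_2)$ on the cognitive MAC.

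In the other direction, let $M_\nu=\lceil e^{nR_\nu}\rceil$. The ensemble-average error probability tends to one if $R_2>R_{2\cg}^*$. It also tends to one if $R_1>R_{1\cg}^*(R_2)$ and
\begin{equation}
\Funder_\cg(R_2)\notin\Big\{\max_{V\in\Sc_{1\cg}(P)}f(V),\ \max_{V\in\Sc_{1\cg}(P)}f(V)+R_2-I_\cg(V)\Big\}.\label{eq:nondeg}
\end{equation}
\end{thm}

The proof is given in Section \ref{sec:proof2}. When \eqref{eq:nondeg} fails, the incorrect sums may match the exponent of the correct sum without exceeding it. We make no general claim about that case.

\subsubsection*{Example 2}
Without \eqref{eq:nondeg}, the converse can fail. Let $|\Xc_1|=1$, let $X_2$ be a uniform bit, and let $Y=X_2$. Set $q=1$ if $x_2=y$ and $q=\frac12$ otherwise, and take $(R_1,R_2)=(0.1,0.3)$. The symmetric distribution $V$ with crossover probability $\frac13$ has $I_\cg(V)<R_2$ and
\[
f(V)+R_2-I_\cg(V)=0.3-\log\tfrac43>0=f(P).
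\]
Thus $\Funder_\cg(R_2)$ is given by its inner maximum. The maximizer is feasible for $R_{1\cg}^*(R_2)$ and has $J_\cg=0$, so $R_1>R_{1\cg}^*(R_2)=0$.

Nevertheless, the error probability vanishes. Suppose that $(1,1)$ is sent. The transmitted pair has metric $1$, and given the output, the other metrics are independent copies of a variable $Z$ with $\EE[Z^2]\le(\frac58)^ne^{o(n)}$. Since $0.4<\log\frac85$, we have $M_1M_2\EE[Z^2]\to0$. By Chebyshev's inequality and the union bound, w.h.p.\ every $S_i$ is within $\frac13$ of its mean and no other metric reaches $1$. Finally, $\EE[S_1]-\EE[S_i]=1-\EE[Z]\to1$ for $i\ne1$.

\section{Proof of Theorem \ref{thm:std}}\label{sec:proof1}

We assume here that $R_2<R_2^*$; equality is treated in Appendix \ref{app:edge}. Then $f(P)>-\infty$, since otherwise $Q_2\times P_{X_1Y}$ would be feasible in \eqref{eq:R2} and $R_2^*$ would be zero. We omit the argument $R_2$ from $J$, $\Fbar$ and $\Funder$.

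\subsection*{\bf Step 1: Setup}

Fix $\delta>0$. The $P$-pairs with $J\le R_1-\delta/2$ form a compact set, on which $\Fbar<\Funder$ by \eqref{eq:R1}. By upper semicontinuity, $\Fbar\le\Funder-\gamma$ on this set for some $\gamma>0$. Choose
\[
0<\epsilon<\min\Big\{\gamma,\ \frac\delta2,\ \frac{R_2^*-R_2}{2}\Big\},\qquad M_1=\big\lceil e^{n(R_1-\delta)}\big\rceil,\qquad M_2=\big\lceil e^{n(R_2+\epsilon)}\big\rceil.
\]

By symmetry, suppose that $(1,1)$ is sent. The joint type of the transmitted codewords and the output converges to $P$ in probability, and its support lies in that of $P$. It therefore suffices to show that decoding succeeds w.h.p.\ conditioned on an arbitrary sequence of such triples $(\xv_1,\xv_2,\yv)$ with joint types $P_n\to P$. All probabilities below are conditioned in this way. Note that $f(P_n)\to f(P)$. Since limit points of $P_n$-pairs are $P$-pairs, we have, uniformly over $P_n$-pairs,
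\begin{equation}
J(V,V')\le R_1-\delta/2\quad\Longrightarrow\quad\Fbar(V,V')\le\Funder-\gamma+o(1).\label{eq:gap}
\end{equation}

We use one textbook fact \cite[Ch.~2]{CK}. Let $\Xv$ be uniform on a type class, let $\zv$ be fixed, and let $\hat V$ be their joint type. Then each joint type $V$ with the right marginals has probability $e^{-nI_V(X;Z)}$, up to a polynomial factor. There are polynomially many joint types, so
\begin{equation}
\PP[\hat V=V]\ge K^{-1}e^{-nI_V(X;Z)},\qquad \EE\big[e^{nI_{\hat V}(X;Z)}\big]\le K,\label{eq:types}
\end{equation}
where $K\defeq(n+1)^{2|\Xc_1||\Xc_2||\Yc|}$ serves in all of our applications. We write $V_{ij}$ for the joint type of $(\Xv_1^{(i)},\Xv_2^{(j)},\yv)$.

\subsection*{\bf Step 2: Bound the Incorrect Sums}

Fix $i\ne1$, and note that $(V_{i1},V_{ij})$ is a $P_n$-pair for each $j\ne1$. Define
\[
u_{ij}\defeq e^{n(I_2(V_{ij})-R_2)},\qquad A_i\defeq\max_{j\ne1}J(V_{i1},V_{ij}),\qquad B_i\defeq\sum_{j\ne1}\min\{1,u_{ij}\}.
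\]
The second identity in \eqref{eq:u} gives the key inequality
\begin{align}
S_i&=e^{nf(V_{i1})}+\sum_{j\ne1}\min\{1,u_{ij}\}\,e^{n(f(V_{ij})+[R_2-I_2(V_{ij})]^+)}\nonumber\\
&\le(1+B_i)\max_{j\ne1}e^{n\Fbar(V_{i1},V_{ij})}.\label{eq:key}
\end{align}
Given $\Xv_1^{(i)}$, the variables $u_{ij}$ ($j\ne1$) are independent, and by \eqref{eq:types} their means sum to at most $L\defeq Ke^{n\epsilon}$. The first identity in \eqref{eq:u} and the bound $e^t\le1+2t$ on $[0,1]$ now give, respectively,
\begin{align}
\EE\big[e^{nA_i}\big]&\le\EE\Big[e^{nI_1(V_{i1})}\Big(1+\sum_{j\ne1}u_{ij}\Big)\Big]\le K(1+L),\label{eq:A}\\
\EE\big[e^{B_i}\big]&\le\EE\Big[\prod_{j\ne1}(1+2u_{ij})\Big]\le e^{2L}.\label{eq:B}
\end{align}
In both lines we first average over the codewords of user 2, and in \eqref{eq:A} we then apply \eqref{eq:types} to $\Xv_1^{(i)}$.

By Markov's inequality and the union bound, the probability that some $i\ne1$ has $A_i>R_1-\delta/2$ or $B_i>3L$ is at most
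\[
K(1+L)e^{-n\delta/2}+e^{nR_1-L}.
\]
This tends to zero because $0<\epsilon<\delta/2$. Hence \eqref{eq:gap} and \eqref{eq:key} show that, w.h.p.,
\begin{equation}
S_i\le(1+3L)e^{n(\Funder-\gamma+o(1))}=e^{n(\Funder-\gamma+\epsilon+o(1))}\quad\text{for all }i\ne1.\label{eq:wrong}
\end{equation}

\subsection*{\bf Step 3: Bound the Correct Sum}

We claim that $S_1\ge e^{n(\Funder-o(1))}$ w.h.p. If $\Funder=f(P)$, the term $j=1$ suffices. Otherwise, let $V$ attain the inner maximum in \eqref{eq:Funder}. Round it to types $V_n\in\Sc_2(P_n)$ with $V_n\to V$ and $f(V_n)\ge f(V)-o(1)$, as in Appendix \ref{app:round}. The number of $j\ne1$ with $V_{1j}=V_n$ is binomial, and by \eqref{eq:types} its mean satisfies
\[
\mu\ge e^{n(R_2-I_2(V)+\epsilon-o(1))}\to\infty.
\]
By Chebyshev's inequality, this number is at least $\mu/2$ w.h.p., and then $S_1\ge\frac\mu2e^{nf(V_n)}\ge e^{n(\Funder-o(1))}$.

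Since $\epsilon<\gamma$, comparison with \eqref{eq:wrong} shows that $\hat m_1=1$ w.h.p.

\subsection*{\bf Step 4: The Second Decoding Step}

By \eqref{eq:types}, the mean of $\sum_{j\ne1}e^{nI_2(V_{1j})}$ is at most $Ke^{n(R_2+\epsilon)}$. Thus, w.h.p., $I_2(V_{1j})\le R_2+2\epsilon$ for all $j\ne1$. For large $n$, every $V\in\Sc_2(P_n)$ with $I_2(V)\le R_2+2\epsilon$ has $f(V)<f(P_n)$; otherwise, a limit point would be feasible in \eqref{eq:R2} with a value below $R_2^*$. Hence $\hat m_2=1$ w.h.p.

The ensemble-average error probability therefore vanishes, and so does that of some sequence of codes. \hfill$\square$

\section{Proof of Theorem \ref{thm:cog}}\label{sec:proof2}

We condition on the transmitted triple as before, and let $V_{ij}$ be the joint type of $(\Xv_1^{(i)},\Xv_2^{(i,j)},\yv)$. For $(i,j)\ne(1,1)$, given $\Xv_1^{(i)}$, the bounds \eqref{eq:types} hold for $\Xv_2^{(i,j)}$ with $I_\cg$ as the mutual information, by the same count of conditional types \cite[Ch.~2]{CK}. We now set $u_{ij}\defeq e^{n(I_\cg(V_{ij})-R_2)}$.

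\subsection*{\bf Step 1: Achievability}

Let $R_2<R_{2\cg}^*$, leaving equality to Appendix \ref{app:edge}. In Section \ref{sec:proof1}, replace $U$-pairs by elements of $\Sc_{1\cg}(U)$, and replace $J$, $\Fbar$, $\Funder$, $\Sc_2$ and $I_2$ by their cognitive versions. Steps 1, 3 and 4 need no other change.

In Step 2, let $j$ range over all $M_2$ indices, and take $L=2Ke^{n\epsilon}$. With $A_i=\max_jJ_\cg(V_{ij})$ and $B_i=\sum_j\min\{1,u_{ij}\}$, we have
\[
S_i\le B_i\max_je^{n\Fbar_\cg(V_{ij})},\qquad e^{nA_i}\le e^{nI_{V_{i1}}(X_1;Y)}\Big(1+\sum_ju_{ij}\Big).
\]
Since $I_{V_{i1}}(X_1;Y)$ depends only on $(\Xv_1^{(i)},\yv)$, the bounds \eqref{eq:A}--\eqref{eq:wrong} follow as before.

\subsection*{\bf Step 2: The Converse for User 2}

From now on, $M_\nu=\lceil e^{nR_\nu}\rceil$. In both parts of the converse we may assume that $f(P)>-\infty$. Otherwise, the transmitted pair has metric zero for large $n$, and decoding fails because $M_1M_2\ge2$.

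Suppose that $R_2>R_{2\cg}^*$, and let $V$ attain $R_{2\cg}^*$. Since $f(V)\ge f(P)$, Appendix \ref{app:round} gives types $V_n\in\Sc_{2\cg}(P_n)$ with $V_n\to V$ and $f(V_n)\ge f(P_n)$. The number of $j\ne1$ with $V_{1j}=V_n$ is binomial with a mean tending to infinity. It is thus positive w.h.p., which forces an error.

\subsection*{\bf Step 3: The Converse for User 1}

We first bound $S_1$. Markov's inequality gives $\sum_{j\ne1}u_{1j}\le nK$ w.h.p. On this event, $I_\cg(V_{1j})\le R_2+o(1)$ for all $j\ne1$. Limit points of such types are feasible in the definition of $\Funder_\cg$, so $f(V_{1j})+R_2-I_\cg(V_{1j})\le\Funder_\cg+o(1)$ uniformly. Therefore, w.h.p.,
\begin{equation}
S_1\le\Big(1+\sum_{j\ne1}u_{1j}\Big)e^{n(\Funder_\cg+o(1))}=e^{n(\Funder_\cg+o(1))}.\label{eq:S1up}
\end{equation}

Suppose that $R_1>R_{1\cg}^*(R_2)$ and that \eqref{eq:nondeg} holds. On the convex set $\Sc_{1\cg}(P)$, the function $\Fbar_\cg$ is the larger of the concave functions $f$ and $f+R_2-I_\cg$. At a distribution attaining $R_{1\cg}^*(R_2)$, one of these is at least $\Funder_\cg$, and by \eqref{eq:nondeg} its maximum exceeds $\Funder_\cg$. Moving slightly toward its maximizer, we obtain $V\in\Sc_{1\cg}(P)$ with
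\[
\Fbar_\cg(V)>\Funder_\cg,\qquad J_\cg(V)<R_1.
\]
Round $V$ to types $V_n\in\Sc_{1\cg}(P_n)$ as in Appendix \ref{app:round}.

For $i\ne1$, the pair $(\Xv_1^{(i)},\yv)$ has type $(V_n)_{X_1Y}$ with probability at least $K^{-1}e^{-nI_{V_n}(X_1;Y)}$. Given such a codeword, the number $N$ of $j$ with $V_{ij}=V_n$ is binomial with mean $\mu\ge K^{-1}e^{n(R_2-I_\cg(V_n))}$. The Paley--Zygmund inequality gives
\[
\PP[N>\mu/2]\ge\frac{\mu^2}{4\EE[N^2]}\ge\frac{\mu}{4(1+\mu)}\ge\frac18\min\{1,\mu\},
\]
and $N>\mu/2$ implies $N\ge\frac12\max\{1,\mu\}$. Hence
\[
\PP\Big[S_i\ge e^{n(\Fbar_\cg(V)-o(1))}\Big]\ge e^{-n(J_\cg(V)+o(1))}.
\]
These $M_1-1$ events are independent and $J_\cg(V)<R_1$, so w.h.p.\ one of them occurs. By \eqref{eq:S1up}, the first decoding step then fails w.h.p. \hfill$\square$

\section{Conclusion}

The achievable regions of \cite{SMG} follow from the inequality \eqref{eq:key}, the two moment bounds \eqref{eq:A}--\eqref{eq:B}, and single-user arguments. The metric plays no part in the moment bounds, and enters the analysis of the incorrect sums only through deterministic inequalities. Example 2 shows that when \eqref{eq:nondeg} fails, the outcome can be decided by the fluctuations of the sums about nearly equal means. It would be of interest to determine the exact random-coding region in that case.

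\appendices

\section{Rounding to Types}\label{app:round}

The following is a form of the classical matrix rounding argument (see, e.g., \cite{Bacharach}).

\begin{lem}
Let $\Sc$ be one of $\Sc_2$, $\Sc_{1\cg}$ and $\Sc_{2\cg}$. Let $V\in\Sc(P)$, with $f(V)$ and $f(P)$ finite, and let $P_n\to P$ be types supported within the support of $P$. Then there are types $V_n\in\Sc(P_n)$ and non-negative numbers $\lambda_n\to1$ such that $V_n\to V$ and
\[
f(V_n)\ge f(P_n)+\lambda_n\big(f(V)-f(P)\big).
\]
\end{lem}

\begin{proof}
Let $\lambda_n=\min_{a:P(a)>0}P_n(a)/P(a)$. Then $U_n=P_n+\lambda_n(V-P)$ is a distribution in $\Sc(P_n)$ that tends to $V$ and meets the bound with equality.

View the entries of $nU_n$ as edges of a bipartite graph whose vertices are the entries of the two prescribed marginals. The sum at each vertex is an integer, so the non-integer edges, if there are any, contain a cycle. Alternately add and subtract a common amount along this cycle, in a direction that does not decrease $f$, until some entry first becomes an integer. Repeating this yields an integer array $nV_n$ with the same marginals. No entry moves by more than one, and zero entries are never changed.
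\end{proof}

\section{The Edge of the Region}\label{app:edge}

Suppose first that $R_2=R_2^*>0$, and let $r\uparrow R_2$. Since $\Fbar$ is upper semicontinuous and $\Funder(r)\to\Funder(R_2)$, any limit point of minimizers for $R_1^*(r)$ is feasible for $R_1^*(R_2)$. Thus $\liminf_{r\uparrow R_2}R_1^*(r)\ge R_1^*(R_2)$. It follows that $(R_1,R_2)$ is a limit of achievable pairs, and is therefore achievable. The same argument applies to the cognitive MAC.

If $R_2=R_2^*=0$, the proviso says that $\Funder(0)=f(P)$. Choosing $V'=Q_2\times V_{X_1Y}$ in \eqref{eq:R1} gives
\[
R_1\le\min_{V\in\Sc_1(P):\,f(V)\ge f(P)}I_1(V).
\]
Take $M_2=1$, so that \eqref{eq:dec1} simply maximizes the metric. Step 4 of Section \ref{sec:proof1}, with the users exchanged, shows that every rate below this minimum is achievable, and closure gives the minimum itself. (If it is zero, take $M_1=1$.) For the cognitive MAC, we have $J_\cg(V,0)=I_V(X_1,X_2;Y)$ and $\Fbar_\cg(V,0)=f(V)$, and the same step applies with $(\Xv_1^{(i)},\Xv_2^{(i,1)})$ regarded as one codeword.

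Finally, the proviso of Theorem \ref{thm:std} holds whenever some $V_0\in\Sc_2(P)$ has $I_2(V_0)<R_2$ and $f(V_0)>-\infty$. This is immediate if $\Funder(R_2)=f(P)$. Otherwise, mix the maximizer in \eqref{eq:Funder} with a small proportion of $V_0$. By convexity this makes $I_2$ strictly less than $R_2$, and the objective changes arbitrarily little. If $q>0$ and $R_2>0$, one can take $V_0=Q_2\times P_{X_1Y}$.

\end{document}
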